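\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Representing matroid maps on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every matroid is represented by an arrangement of homotopy spheres, and Stamps showed that weak maps induce maps of such representations, functorially up to homotopy. We show that actual spheres suffice. For each $c\ge2$, every rank $r$ matroid is represented by unknotted spheres of codimension $c$ in $S^{cr-1}$, and this fails for $c=1$. A function between ground sets is a weak map exactly when it is induced by a unipotent self-map of the sphere, and the space of such self-maps is then contractible. Every weak map is also realized by a degeneration of arrangements. Finally, we lift Stamps's functor from the homotopy category to topological spaces, and prove that in rank at least three no strict functor can retain the intersection lattices exactly.
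\end{abstract}

\section{Introduction}

Folkman and Lawrence \cite{FL} proved that oriented matroids correspond to arrangements of pseudospheres on a sphere. Swartz \cite{Swartz} extended their theorem to all matroids, at the price of replacing spheres by complexes that are only homotopy equivalent to spheres, and he raised the problem of treating even codimension. Explicit constructions followed, by Anderson \cite{A2} and by Engstr\"om \cite{Eng}. Engstr\"om's applies in every codimension, and more generally to joins of any finite complex $X$. The spaces in these constructions are in general not manifolds. Arrangements of actual codimension two spheres were studied by Bj\"orner and Ziegler \cite{BZ}, but theirs come with an oriented matroid.

For weak maps the situation is similar. In the oriented case, Anderson \cite{A1} showed that a weak map is represented by a surjection from one sphere onto the other. Coron and Lyskov \cite{CL} recently gave strictly functorial models for complements of pseudohyperplane arrangements and related them to degenerations. For arbitrary matroids, the closest earlier result is that of Stamps \cite{Stamps}: weak maps induce continuous maps of Engstr\"om's representations, and these define a functor to the homotopy category. He remarks that a functor to $\Top$ is out of reach in that setting, since the induced maps of lattices do not respect composition.

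In this paper we strengthen Stamps's theorem in four ways.
\begin{enumerate}
\item \emph{The spaces can be spheres.} For $c\ge2$, every rank $r$ matroid is represented in $S^{cr-1}$ by codimension $c$ spheres whose intersections are all unknotted spheres (Theorem \ref{book}). The bound on $c$ is sharp (Proposition \ref{codim1}).
\item \emph{The maps are unique up to contractible choice, and they characterize weak maps.} The space of unipotent self-maps of the sphere that induce a function $\tau$ is contractible if $\tau$ is weak, and empty otherwise (Theorem \ref{main}). This gives an equivalence of topological categories (Corollary \ref{equiv}), from which Stamps's functor for $X=S^{c-1}$ is recovered by passing to homotopy classes.
\item \emph{Weak maps are degenerations.} Every weak map is represented by the limit of an isotopy of the sphere (Theorem \ref{degen}).
\item \emph{There is a strict functor.} For every $X$, Stamps's functor lifts equivariantly to $\Top$ once Engstr\"om's spaces are enlarged to spaces that deformation retract onto them (Theorem \ref{strict}). In rank at least three, no strict functor can keep the exact intersection lattices (Proposition \ref{nogo}).
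\end{enumerate}
Like those of Swartz and Engstr\"om, our arrangements are not required to be transverse. Unlike theirs, the ones in (1) need not be centrally symmetric. We prove that symmetry cannot be achieved within our class of arrangements when $c$ is odd (Proposition \ref{fano}), and we leave the even case open.

Our approach is to build the spheres in order of dimension. All those already built lie in a common equator, which we regard as the binding of an open book. Each new sphere gets a page of its own and touches the binding exactly along the spheres it has to contain. The device is borrowed from book embeddings of graphs \cite{BK}. Every sphere is then the graph of a function over a coordinate sphere, so maps can be constructed one coordinate at a time. The use of a generic flag to normalize maps into an arrangement goes back to Ziegler and \v{Z}ivaljevi\'c \cite{ZZ}, and Swartz \cite{Swartz} compares arrangements by extending maps one flat at a time.

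Section 2 fixes notation and recalls the constructions of Engstr\"om and Stamps. Section 3 contains the results on spheres, Section 4 treats functoriality, and Section 5 lists what remains open.

\section{Background}

This section collects the conventions and the one standard lemma that we need.

\subsection{Matroids}

We refer to \cite{Oxley} for matroid theory and write $\lat(M)$ for the lattice of flats. Fix an integer $\rho\ge1$. All matroids have rank at most $\rho$, the main case being rank equal to $\rho$. For $A\subseteq E(M)$ put
\[ d(A)=d_M(A)=\rho-\rk_M(A). \]
As in \cite{Stamps}, each ground set contains a distinguished loop $o$. We omit it from examples and ignore it when calling a matroid loopless. A \emph{map} $\tau:M\to N$ is any function $E(M)\to E(N)$ that fixes $o$.

\begin{definition}
A map $\tau:M\to N$ is \emph{weak} if $d_N(\tau A)\ge d_M(A)$ for all $A\subseteq E(M)$. It is \emph{non-annihilating} if it sends no nonloop to a loop. We write $\M_\rho$ for the category of matroids of rank at most $\rho$ and all weak maps.
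\end{definition}

A map $\tau$ induces an order-preserving map $\tau^\#:\lat(M)\to\lat(N)$, given by $\tau^\#F=\cl(\tau F)$. In \cite{Stamps}, non-annihilating means only that $\tau^\#$ sends atoms to atoms. We use the elementwise condition because it is closed under composition.

\subsection{Arrangements of Spaces}

\begin{definition}
An \emph{arrangement} indexed by $M$ is a space $Y$ with closed subspaces $Y_e$ for $e\in E(M)$, where $Y_e=Y$ if $e$ is a loop. We put $Y_A=\bigcap_{e\in A}Y_e$ and $Y_\emptyset=Y$. The \emph{link} is the union of the $Y_e$ over all nonloops $e$. A continuous map $f:Y\to Y'$ \emph{covers} $\tau:M\to N$ if $f(Y_e)\subseteq Y'_{\tau e}$ for all $e$.
\end{definition}

A map covering $\tau$ sends $Y_A$ into $Y'_{\tau A}$. It sends the link into the link if $\tau$ is non-annihilating.

\begin{definition}
A \emph{sphere arrangement of codimension $c$} for $M$ is an arrangement $(S_e)$ in $S^{c\rho-1}$ such that every $S_A$ is homeomorphic to $S^{c\,d(A)-1}$. Here $S^{-1}=\emptyset$.
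\end{definition}

Nested spheres of the same dimension coincide. Hence $S_A\subseteq S_e$ if and only if $e\in\cl(A)$, and the intersection lattice of a sphere arrangement is $\lat(M)$.

The following is a standard consequence of the Projection and Homotopy Lemmas of \cite{ZZ}.

\begin{lemma}\label{glue}
Let $f:\bigcup_{i\in I}K_i\to\bigcup_{i\in I}K'_i$ be a map of CW complexes, each a finite union of subcomplexes. If $f$ restricts to a homotopy equivalence $\bigcap_{i\in J}K_i\to\bigcap_{i\in J}K'_i$ for every nonempty $J\subseteq I$, then $f$ is a homotopy equivalence.
\end{lemma}

\subsection{Engstr\"om Representations}

A point $y$ of the order complex of a poset is supported on a chain, whose ends we denote by $\min y$ and $\max y$. Let $X$ be a nonempty finite CW complex, and let $X^{*k}\subseteq X^{*\rho}$ be the join of the first $k$ factors. Engstr\"om's homotopy colimit, for the canonical immersion of \cite{Stamps}, is the arrangement
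\[ Y(M)=\{(y,x)\in\Delta(\lat(M))\times X^{*\rho}: x\in X^{*d(\max y)}\},\qquad Y_e=\{(y,x):e\in\min y\}. \]
Its link is denoted $T_X(M)$. Moving $y$ linearly to the vertex $\cl(A)$ shows that the projection $Y_A\to X^{*d(A)}$ is a homotopy equivalence.

For a weak map $\tau:M\to N$, Stamps defines
\[ \tau^*:Y(M)\to Y(N),\qquad \tau^*(y,x)=(\tau^\#y,x). \]
This map covers $\tau$ and is equivariant for any group acting on $X$. His functoriality theorem rests on the homotopy $(\sigma\tau)^*\simeq\sigma^*\tau^*$.

\section{Representations on Spheres}

We now construct the arrangements, then the maps between them, and then the degenerations. Let $V=\R^c$ and $W=V^\rho$, and let $S$ be the unit sphere of $W$. We write $z=(z_1,\dots,z_\rho)$ with $z_i\in V$. We identify $V^k$ with $V^k\times0\subseteq W$ and let $\pr_k:W\to V^k$ be the projection. Cones and homogeneity always refer to nonnegative scalars.

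\subsection{Book Arrangements}

\begin{definition}
A \emph{projectable arrangement} of $M$ is an arrangement $P$ of closed cones $P_e\subseteq W$ such that $\pr_{d(A)}:P_A\to V^{d(A)}$ is a homeomorphism for every $A\subseteq E(M)$. We denote the inverse by $\psi_A$. We call $P$ \emph{polyhedral} if each $P_e$ is a finite union of polyhedral cones.
\end{definition}

Thus $P_A$ is the graph of a continuous homogeneous function on $V^{d(A)}$, and the sets $S_e=S\cap P_e$ form a sphere arrangement of codimension $c$. For $A\subseteq B$, the sphere $S_B$ is unknotted in $S_A$. Indeed, $\pr_{d(A)}$ carries $P_B$ to the graph of a function on $V^{d(B)}$, and subtracting this function straightens the graph. Real and complex hyperplane arrangements are projectable in generic coordinates, with $c=1$ and $c=2$ respectively.

\begin{theorem}\label{book}
If $c\ge2$, every matroid has a projectable arrangement. It can be chosen polyhedral, or so that every $S_A$ is a smooth submanifold of $S$.
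\end{theorem}

\begin{proof}
Let $Q(M)$ be the set of pairs $(F,k)$ with $F\in\lat(M)$ and $1\le k\le\min\{d(F),\rho-1\}$. Call $k$ the \emph{level} of $(F,k)$, and define a strict partial order by
\[ (G,j)\prec(F,k)\iff G\supseteq F\text{ and }j<k. \]
Since $c\ge2$, we can assign unit vectors $v_q\in V$ to the elements $q\in Q(M)$ so that distinct elements of the same level receive distinct vectors. The \emph{page} of an element $q$ of level $k$ is
\[ \Pi_q=V^k\times\R_{>0}v_q\subseteq V^{k+1}. \]
The pages are pairwise disjoint, because the last nonzero block of a point of $\Pi_q$ determines both $k$ and $v_q$.

By induction on the level $k$ of $q$, we define a closed cone $C_q\subseteq V^{k+1}$. The set
\[ Z_q=\{0\}\cup\bigcup_{p\prec q}C_p \]
is a closed cone in $V^k$. Choose a continuous homogeneous function $\phi_q:V^k\to[0,\infty)$ whose zero set is exactly $Z_q$, and let
\[ C_q=\{(x,\phi_q(x)v_q):x\in V^k\}. \]
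Put $C_q^\circ=C_q\cap\Pi_q$. Then $C_q=Z_q\sqcup C_q^\circ$, so by induction
\begin{equation}\label{pieces}
C_q=\{0\}\sqcup\bigsqcup_{p\preceq q}C_p^\circ .
\end{equation}

Set $P_{\hat0}=W$, and for a flat $F\ne\hat0$ set
\[ P_F=\{0\}\sqcup\bigsqcup_{(G,j)\in Q(M),\ G\supseteq F}C^\circ_{(G,j)}. \]
The pieces are disjoint, so $P_F\cap P_{F'}=P_{F\vee F'}$. Putting $P_e=P_{\cl(e)}$, we obtain $P_A=P_{\cl(A)}$ for all $A$.

It remains to see that $P_F$ is a graph over $V^{d(F)}$. This is clear if $F=\hat0$ or $d(F)=0$. Otherwise $(F,d(F))\in Q(M)$. Any $(G,j)\in Q(M)$ with $G\supseteq F$ satisfies $j\le d(G)\le d(F)$, and $j=d(F)$ forces $G=F$. So these are exactly the elements $(G,j)\preceq(F,d(F))$, and \eqref{pieces} gives $P_F=C_{(F,d(F))}$.

For a polyhedral arrangement, let $\phi_q$ be the $\ell^\infty$-distance to $Z_q$, which is piecewise linear by induction. For a smooth one, take $\phi_q$ smooth away from the origin. This is possible because every closed subset of a sphere is the zero set of a nonnegative smooth function.
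\end{proof}

We call the arrangements constructed in this proof \emph{book arrangements}.

\begin{example}
Let $c=2$. For a rank two matroid and $\rho=2$, we may take $P_e=\{(x,|x|v):x\in\C\}$, with one unit vector $v$ for each parallel class. This gives unlinked circles in $S^3$. For the Fano matroid and $\rho=3$, we obtain seven $3$-spheres in $S^5$. They meet three at a time along seven disjoint circles, all lying in one equatorial $S^3$.
\end{example}

In codimension one a book has only two pages, and the theorem itself fails. The Folkman--Lawrence theorem does not apply directly here, since we allow spheres to touch without crossing.

\begin{proposition}\label{codim1}
For each $\rho\ge3$, some matroid of rank $\rho$ has no sphere arrangement of codimension one.
\end{proposition}

\begin{proof}
Take the projective plane of order $5$ together with $\rho-3$ coloops, and suppose it has such an arrangement. Intersecting with the spheres of the coloops, we obtain a circle in $S^2$ for each of the $31$ points, and a pair of marked points for each of the $31$ lines. The pairs are disjoint, and circles meet only at marked points.

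Each circle contains six pairs, which cut it into twelve arcs. At least six of these arcs join points of different pairs. No two such arcs have the same endpoints, since two lines have only one point in common. They therefore form a simple planar graph with $62$ vertices and at least $186$ edges. This exceeds Euler's bound $3\cdot62-6=180$.
\end{proof}

Symmetry is also obstructed in general. The last step of the next proof is a form of the classical sign argument showing that the Fano matroid is not orientable \cite{BL}.

\begin{proposition}\label{fano}
If $c$ is odd and $\rho=3$, no projectable arrangement of the Fano matroid is invariant under $z\mapsto-z$.
\end{proposition}

\begin{proof}
Suppose that $P$ is invariant. Write $P_e$ as the graph of $\gamma_e:V^2\to V$, and let $\ell_e(z)=z_3-\gamma_e(z_1,z_2)$. For an ordered basis $(a,b,e)$, the map $(\ell_a,\ell_b,\ell_e):W\to W$ is odd and vanishes only at $0$. By Borsuk's theorem its degree at $0$ is odd. Let $[abe]=\pm1$ be the sign of this degree. It is alternating because $c$ is odd.

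Let $F$ be a line, and write $P_F$ as the graph of $\gamma_F:V\to V^2$. Use the coordinates $(z_1,w)$ on $W$, where $w=(z_2,z_3)-\gamma_F(z_1)$. For distinct $a,b\in F$ and $e\notin F$, the maps
\[ (z_1,w)\mapsto\big(\ell_a(sz_1,w),\ \ell_b(sz_1,w),\ \ell_e(z_1,sw)\big),\qquad 0\le s\le1, \]
vanish only at $0$. At $s=0$ we have a product map, so $[abe]=m(a,b)\,n_F(e)$ for suitable signs $m(a,b)$ and $n_F(e)$. Hence, for $e,e'\notin F$, the product $[abe][abe']=n_F(e)n_F(e')$ does not depend on $a,b\in F$.

Now fix $F$, put $n=n_F$, and let $p,p',q,q'$ be the four points off $F$ in any order. The lines $pp'$ and $qq'$ meet in a point $x\in F$. Choose $y\in F\setminus\{x\}$. Applying the previous paragraph to $pp'$, $qq'$ and $F$ in turn gives
\[ [pp'q][pp'q']=[pxq][pxq']=[qxp][q'xp]=[qxy][q'xy]=n(q)n(q'). \]
So the alternating function $\langle pp'q\rangle=[pp'q]\,n(p)n(p')n(q)$ is unchanged when one entry is replaced by the fourth point. Numbering the four points, we get $\langle123\rangle=\langle124\rangle=\langle134\rangle=\langle132\rangle=-\langle123\rangle$, a contradiction.
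\end{proof}

\subsection{Unipotent Maps}

In this subsection $c\ge1$ is arbitrary. The \emph{leading term} of a nonzero $z\in W$ is the pair $(i,z_i)$, where $i$ is the least index with $z_i\ne0$.

\begin{definition}
A map $f:W\to W$ is \emph{unipotent} if it is continuous and homogeneous and preserves leading terms. It induces a self-map $\bar f(z)=f(z)/|f(z)|$ of $S$. Given projectable arrangements $P$ of $M$ and $P'$ of $N$, and a map $\tau:M\to N$, let $U(\tau)$ be the space of unipotent maps covering $\tau$, with the uniform metric on $S$.
\end{definition}

The linear unipotent maps are the block unitriangular ones. Unipotent maps are closed under composition and under convex combinations. We construct them with the following lemma.

\begin{lemma}\label{ext}
Let $\tau:M\to N$ be weak and let $P'$ be a projectable arrangement of $N$. Let $Z$ be a metrizable arrangement indexed by $M$, and let $\xi:Z\to W$ be continuous, with
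\[ \pr_{d_M(A)}\xi(z)\ne0\quad\text{for all }A\subseteq E(M)\text{ and }z\in Z_A. \]
Call a continuous map $g$ from a closed set $C\subseteq Z$ to $W$ \emph{adapted} if $g(C\cap Z_e)\subseteq P'_{\tau e}$ for all $e$, and $g(z)$ has the same leading term as $\xi(z)$ for all $z\in C$. Then every adapted map extends to an adapted map on $Z$. Any two adapted maps on $Z$ are homotopic through adapted maps.
\end{lemma}

\begin{proof}
We run through the subsets $A\subseteq E(M)$ in order of decreasing size, each time extending $g$ from $C$ to $C\cup Z_A$. When $A$ is reached, $C$ contains $Z_B$ for every $B\supsetneq A$.

Put $k=d_N(\tau A)$, so that $k\ge d_M(A)$. For $1\le i\le k$, we require a continuous map $u_i:Z_A\to V$ with
\[ u_i=g_i\ \text{ on }C\cap Z_A,\qquad u_i=\xi_i\ \text{ wherever }\xi_1=\dots=\xi_{i-1}=0. \]
Both conditions are imposed on closed sets, and they agree on the overlap because $g$ is adapted. So $u_i$ exists by the Tietze extension theorem. On $Z_A$ define
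\[ g=\psi'_{\tau A}\circ(u_1,\dots,u_k). \]

This agrees with the old map on $C\cap Z_A$, which takes values in $P'_{\tau A}$. For $z\in Z_A$, the leading term of $\xi(z)$ occurs among the first $k$ blocks, so $g(z)$ has the same leading term. Finally, a point of $Z_A\setminus C$ lies in $Z_e$ only if $e\in A$, and in that case its image lies in $P'_{\tau A}\subseteq P'_{\tau e}$. The extension is therefore adapted. The process ends with $Z_\emptyset=Z$.

For the last assertion, extend from $Z\times\{0,1\}$ to $Z\times[0,1]$.
\end{proof}

\begin{theorem}\label{main}
Let $P$ and $P'$ be projectable arrangements of $M$ and $N$, and let $\tau:M\to N$ be any map. Then $U(\tau)$ is contractible if $\tau$ is weak, and empty otherwise. If $f\in U(\tau)$ and $\rk_N(\tau A)=\rk_M(A)$, then $\bar f:S_A\to S'_{\tau A}$ is a surjective homotopy equivalence.
\end{theorem}

\begin{proof}
Suppose that $\tau$ is not weak, say $k=d_M(A)>d_N(\tau A)$. The cone $P_A$ contains a point $z$ whose leading term is in position $k$. For $f\in U(\tau)$, the point $f(z)$ would be a nonzero point of $P'_{\tau A}$ in the kernel of $\pr_{d_N(\tau A)}$. No such point exists, so $U(\tau)$ is empty.

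Suppose that $\tau$ is weak. Apply Lemma \ref{ext} to $Z=S$, with the subspaces $S_e$ and with $\xi$ the inclusion. The adapted maps on $S$ are exactly the restrictions of the elements of $U(\tau)$. Taking $C=\emptyset$, we obtain some $f_0\in U(\tau)$. Now apply the lemma to
\[ Z=U(\tau)\times[0,1]\times S,\qquad Z_e=U(\tau)\times[0,1]\times S_e,\qquad \xi(f,t,z)=z, \]
starting from $g(f,0,z)=f(z)$ and $g(f,1,z)=f_0(z)$. Since $S$ is compact, the extension defines a continuous map $U(\tau)\times[0,1]\to U(\tau)$. This is a contraction.

Finally, let $d_M(A)=d_N(\tau A)=k$. The self-map $\pr_k\circ f\circ\psi_A$ of $V^k$ preserves leading terms, so on $V^k\setminus\{0\}$ it is linearly homotopic to the identity. The induced self-map of $S^{ck-1}$ is thus a surjective homotopy equivalence.
\end{proof}

\begin{remark}
Suppose that a compact group of isometries of $V$, acting diagonally on $W$, preserves every $P_e$ and $P'_e$. Averaging the maps $u_i$ over the group proves Theorem \ref{main} for equivariant unipotent maps. In particular, every weak map between the matroids of two complex hyperplane arrangements in $\C^\rho$ is covered by an $S^1$-equivariant self-map of $S^{2\rho-1}$.
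\end{remark}

Next we compare these maps with Stamps's. Take $X=S^{c-1}$, and identify $X^{*k}$ with $S\cap V^k$.

\begin{proposition}\label{compare}
For each projectable arrangement $P$ of $M$, there is a map $\kappa_P:Y(M)\to S$ covering the identity, with the following properties.
\begin{enumerate}
\item Each restriction $Y_A\to S_A$ is a homotopy equivalence. If $P$ is polyhedral, so is the restriction $T_X(M)\to\bigcup_{e\text{ nonloop}}S_e$.
\item For every $f\in U(\tau)$, the maps $\bar f\kappa_P$ and $\kappa_{P'}\tau^*$ are homotopic through maps covering $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{ext} to the identity of $M$, with $Z=Y(M)$ and $\xi(y,x)=x$. Let $g_P$ be an adapted map, and put $\kappa_P=g_P/|g_P|$. On $Y_A$, the map $\pr_{d(A)}g_P$ is linearly homotopic to $\xi$ in $V^{d(A)}\setminus\{0\}$. As $\xi:Y_A\to X^{*d(A)}$ is a homotopy equivalence, so is $\kappa_P:Y_A\to S_A$. If $P$ is polyhedral, the $S_e$ are subcomplexes of a triangulation of $S$, and Lemma \ref{glue} completes the proof of (1). For (2), both $fg_P$ and $g_{P'}\tau^*$ are adapted for $\tau$ and $\xi$, so Lemma \ref{ext} gives the homotopy.
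\end{proof}

\subsection{Degenerations}

Weak maps are meant to model the passage from a general position to a special one. For book arrangements this is literally true.

\begin{theorem}\label{degen}
Let $c\ge2$, let $\tau:M\to N$ be a weak map, and let $P'$ be a book arrangement of $N$. Then there are a book arrangement $P$ of $M$ and a continuous family $(h_t)_{0\le t\le1}$ of unipotent maps such that
\[ h_0=\id,\qquad h_t\text{ is a homeomorphism for }t<1,\qquad h_1\in U(\tau). \]
If $c\ge3$, then $P$ may be any book arrangement of $M$.
\end{theorem}

\begin{proof}
We use the notation of Theorem \ref{book}, with primes for $N$. Since $\tau$ is weak, the formula $\hat\tau(F,k)=(\tau^\#F,k)$ defines a map $Q(M)\to Q(N)$. It preserves levels and the relation $\prec$.

\emph{Step 1: merging the pages.} For each level $k$ we need a homotopy $(u_t)$ of self-maps of the unit sphere of $V$, such that $u_0=\id$, the map $u_t$ is a homeomorphism for $t<1$, and
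\[ u_1(v_q)=v'_{\hat\tau q}\quad\text{for all $q$ of level $k$}. \]
Surround the points $v'_{q'}$ of level $k$ by small disjoint closed discs $D_{q'}$ centered at them. There is a homotopy from the identity, through homeomorphisms until the last moment, that shrinks each disc to its center. If we are free to choose $P$, we take $v_q\in D_{\hat\tau q}$ and use this homotopy. If $c\ge3$ and $P$ is given, we first move each $v_q$ into $D_{\hat\tau q}$ by an isotopy. This is possible on a connected manifold of dimension at least two.

We now construct, by induction on $k$, a continuous family $h^k_t$ of unipotent self-maps of $V^k$. It will start at the identity, consist of homeomorphisms for $t<1$, and satisfy
\begin{equation}\label{ind}
h^k_1(C_q)\subseteq C'_{\hat\tau q}\quad\text{for all $q$ of level less than $k$}.
\end{equation}
Let $h^1_t=\id$, and suppose that $h^k_t$ has been constructed, with $k<\rho$. In Steps 2 and 3, $q$ ranges over the elements of level $k$.

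\emph{Step 2: adjusting the heights.} For $x\in V^k$ put
\[ a_q(x)=\phi_q(x),\qquad b_q(x)=\phi'_{\hat\tau q}(h^k_1x). \]
By \eqref{ind} we have $h^k_1(Z_q)\subseteq Z'_{\hat\tau q}$, so $a_q(x)=0$ implies $b_q(x)=0$. Choose $K>0$ such that $a_q(x)$ and $b_q(x)$ are less than $K|x|$ for all $q$ and all $x\ne0$.

Define $\lambda_{q,x}:[0,\infty)\to[0,\infty)$ as follows. If $a_q(x)=0$, it is the identity. Otherwise it fixes $0$, sends $a_q(x)$ to $b_q(x)$, fixes every $s\ge K|x|$, and is linear on the two intervals in between. It is nondecreasing, and
\[ |\lambda_{q,x}(s)-s|\le|a_q(x)-b_q(x)|. \]
The value $\lambda_{q,x}(s)$ is continuous in $(x,s)$. This is clear where $a_q(x)>0$, and it follows from the estimate where $a_q(x)=0$.

Choose continuous functions $\chi_q$ from the unit sphere of $V$ to $[0,1]$, with disjoint supports and $\chi_q(v_q)=1$. For $s\ge0$ and $|v|=1$, set
\[ \Lambda_t(x,sv)=\Big(x,\ \Big(s+t\sum_q\chi_q(v)\big(\lambda_{q,x}(s)-s\big)\Big)v\Big). \]
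The new radius is a convex combination of $s$ and the $\lambda_{q,x}(s)$, in which $s$ has weight at least $1-t$. So it is strictly increasing in $s$ when $t<1$. It tends to $0$ with $s$, uniformly in $v$ and $t$ and locally uniformly in $x$.

\emph{Step 3: turning the pages.} Let $\beta(x,s)=\max\{0,\min\{1,\,2-s/(K|x|)\}\}$ for $x\ne0$, and let $\beta(0,s)=0$. Set
\[ \Theta_t(x,sv)=\big(x,\ s\,u_{t\beta(x,s)}(v)\big). \]
The function $\beta$ is continuous where $s>0$, and $\Theta_t$ preserves $s$. Hence $\Theta_t$ is continuous everywhere.

Both $\Lambda_t$ and $\Theta_t$ are continuous families of homogeneous maps that fix $V^k\times0$ and $0\times V$ pointwise. They start at the identity and are bijective for $t<1$. Therefore
\[ h^{k+1}_t=(h^k_t\times\id)\circ\Theta_t\circ\Lambda_t \]
is unipotent, and is bijective for $t<1$. Unipotent maps are proper, so it is a homeomorphism for $t<1$.

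The map $h^{k+1}_1$ extends $h^k_1$, so \eqref{ind} persists at levels below $k$. At level $k$ we have $\beta(x,b_q(x))=1$ for $x\neq 0$, and hence
\[ h^{k+1}_1\big(x,\phi_q(x)v_q\big)=\big(h^k_1x,\ b_q(x)\,v'_{\hat\tau q}\big)\in C'_{\hat\tau q}. \]
This completes the induction.

Put $h_t=h^\rho_t$. For a flat $F\ne\hat0$ with $d(F)\ge1$, \eqref{ind} gives
\[ h_1(P_F)\subseteq C'_{(\tau^\#F,\,d_M(F))}\subseteq P'_{\tau^\#F}. \]
The inclusion $h_1(P_F)\subseteq P'_{\tau^\#F}$ is trivial for the other flats. Thus $h_1\in U(\tau)$.
\end{proof}

\begin{corollary}
Let $c\ge2$, and let $M$ and $N$ be loopless matroids of rank $\rho$ on the same ground set. The identity $M\to N$ is weak if and only if there is a family $(S_e(t))_{0\le t\le1}$, continuous in the Hausdorff metric, that is a codimension $c$ sphere arrangement for $M$ when $t<1$ and for $N$ when $t=1$.
\end{corollary}

\begin{proof}
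If the identity is weak, take $S_e(t)=\bar h_t(S_e)$. By Theorem \ref{main}, $S_e(1)=S'_e$. Conversely, suppose that such a family exists. If $A$ does not span $M$, then $S_A(t)\ne\emptyset$ for $t<1$. By compactness $S_A(1)\ne\emptyset$, so $A$ does not span $N$. Hence every basis of $N$ is a basis of $M$, and the identity is weak.
\end{proof}

\section{Functoriality}

In this section we determine how strictly the representations can be made to respect composition. Let $\mathcal S_{c,\rho}$ be the category whose objects are the pairs $(M,P)$, with $P$ a projectable arrangement of $M$. A morphism is a pair $(\tau,f)$, where $\tau$ is an arbitrary map and $f$ is a unipotent map covering it. The morphism space is $\bigsqcup_\tau U(\tau)$, and composition is continuous. Theorems \ref{book} and \ref{main} give the following.

\begin{corollary}\label{equiv}
For $c\ge2$, forgetting $P$ and $f$ defines a functor $\mathcal S_{c,\rho}\to\M_\rho$ that is surjective on objects and is a homotopy equivalence on every morphism space.
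\end{corollary}

This is an equivalence of topological categories in the sense of \cite[Section 1.1.3]{Lurie}. Its inverse is a homotopy coherent functor from matroids to sphere arrangements. By Proposition \ref{compare}, the induced functor to the homotopy category is naturally isomorphic to Stamps's for $X=S^{c-1}$.

The inverse cannot be chosen strict when $\rho\ge3$, and the obstruction applies to every kind of representation. The example below is obtained by symmetrizing the one that Stamps uses to show that $\#$ does not preserve composition.

\begin{proposition}\label{nogo}
Let $r\ge3$. Suppose that each loopless rank $r$ matroid on $[r+1]$ is assigned an arrangement $Y$ such that
\begin{enumerate}
\item[(a)] $Y_A=Y_{\cl(A)}$ for all $A$, and
\item[(b)] $Y_A$ is empty if and only if $A$ is spanning.
\end{enumerate}
Then the weak maps among these matroids cannot be covered by continuous maps in a way that respects composition.
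\end{proposition}

\begin{proof}
Let $M_C$ be the matroid on $[r+1]$ whose only circuit is $C$. The identity $M_{1234}\to M_{34}$ is a weak map, and it factors through both $M_{134}$ and $M_{234}$. Suppose that a functorial choice covers it by $f$. The set $A=\{3,4,\dots,r+1\}$ does not span $M_{1234}$, so there is a point $y\in Y_A(M_{1234})$.

In $M_{134}$ we have $1\in\cl(A)$. By (a), the first factorization gives $f(y)\in Y_{A\cup\{1\}}(M_{34})$. The second gives $f(y)\in Y_{A\cup\{2\}}(M_{34})$ in the same way. So $f(y)$ lies in $Y_{[r+1]}(M_{34})$, which is empty by (b).
\end{proof}

The obstruction disappears as soon as (a) is required only up to homotopy. It suffices to index Engstr\"om's diagram by subsets in place of flats, as in Folkman's crosscut construction \cite{Folkman}.

\begin{theorem}\label{strict}
For every nonempty finite CW complex $X$, there is a functor $R:\M_\rho\to\Top$ with the following properties.
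\begin{enumerate}
\item Each $R(M)$ is an arrangement indexed by $M$, and $R(\tau)$ covers $\tau$.
\item There is a strong deformation retraction of $R(M)$ onto $Y(M)$ that restricts to one of $R_A$ onto $Y_A$ for every $A$.
\item If $\pi_M:R(M)\to Y(M)$ is the resulting retraction, then $\pi_N\circ R(\tau)$ equals $\tau^*$ on $Y(M)$.
\item All these maps and homotopies are equivariant for any group acting on $X$.
\end{enumerate}
In particular, the link of $R(M)$ deformation retracts onto $T_X(M)$, and it is a functor to $\Top$ on non-annihilating weak maps.
\end{theorem}

\begin{proof}
Let $B(M)$ be the poset of subsets of $E(M)$ that contain all loops. It contains $\lat(M)$ as a subposet. Define
\[ R(M)=\{(y,x)\in\Delta(B(M))\times X^{*\rho}:x\in X^{*d(\max y)}\},\qquad R_e=\{(y,x):e\in\min y\}. \]
For a weak map $\tau:M\to N$, let $\tau_B(A)=\tau(A)\cup\cl_N(\emptyset)$. This is order-preserving, and $d_N(\tau_BA)\ge d_M(A)$. So $R(\tau)(y,x)=(\tau_By,x)$ is well defined, and it covers $\tau$. Weak maps send loops to loops, so $(\sigma\tau)_B=\sigma_B\tau_B$. Also $\id_B=\id$. Hence $R$ is a functor satisfying (1).

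Consider the order-preserving map $B(M)\times\{0<1\}\to B(M)$ with $(A,0)\mapsto A$ and $(A,1)\mapsto\cl(A)$. It induces a strong deformation retraction $H_t$ of $\Delta(B(M))$ onto $\Delta(\lat(M))$. Every set in the support of $H_t(y)$ contains $\min y$ and is contained in $\cl(\max y)$. Therefore $(y,x)\mapsto(H_ty,x)$ preserves $R(M)$ and each $R_e$, which proves (2).

Statement (3) holds because $\cl(\tau_BF)=\tau^\#F$. Statement (4) holds because none of these maps changes $x$.
\end{proof}

\begin{remark}
The same proof applies to the immersed matroids $(M,l)$ and admissible weak maps of \cite{Stamps}. Replace $X^{*d(A)}$ by the join of the factors indexed by $l(\cl A)$. Admissibility gives the inclusion that is needed, namely $l(\cl A)\subseteq l'(\tau^\#\cl A)\subseteq l'(\cl\tau A)$.
\end{remark}

\begin{remark}
For links, some restriction on annihilating maps is necessary even up to homotopy, and the functoriality statements of \cite[Section 4]{Stamps} should be read accordingly. Let $\rho=2$. Let $M$ and $N$ be the rank two matroids on $[3]$ in which $3$ is, respectively, a loop and parallel to $1$. Write a map as its list of values, and consider
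\[ \iota=(1,2,o),\ \ \iota'=(3,2,o):M\to N,\qquad \sigma=(1,2,o):N\to M,\qquad s=(2,1,o):M\to M. \]
Suppose that a functor $T$ to the homotopy category sends each non-annihilating $\tau$ to the restriction of $\tau^*$ to the link. Since $\iota^*=\iota'^*$ and $(\sigma\iota)^*=\id$, the map $\alpha=\sigma\iota'=(o,2,o)$ has $T(\alpha)=\id$. Now $\alpha s\alpha=(o,o,o)$ is idempotent, so $T(s)$ is idempotent. But $s^*$ exchanges the two halves of $T_X(M)=X\sqcup X$, a contradiction.
\end{remark}

\section{Future Directions}

We close with two questions that our methods do not settle.

\subsection{Symmetric Arrangements}

Book arrangements have the right intersections, but their spheres can touch where complex hyperplanes would cross. Central symmetry would force the degrees in the proof of Proposition \ref{fano} to be odd, as they are for complex arrangements. That proof gives no obstruction when $c$ is even.

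\begin{question}
Is there an even $c$ for which every matroid has a centrally symmetric sphere arrangement of codimension $c$?
\end{question}

A related obstruction is known in codimension two. Ruberman and Starkston \cite{RS} showed that the Fano configuration cannot be realized in $\C P^2$ by locally flat spheres that meet like complex lines.

\subsection{Degenerations in Codimension Two}

For $c\ge3$, Theorem \ref{degen} lets us fix one arrangement for each matroid and realize all weak maps by degenerations among them. For $c=2$, Theorem \ref{main} still applies to fixed arrangements, but our degenerations require the cyclic order of the pages to be adapted to the weak map.

\begin{question}
Can one fix a codimension two sphere arrangement for each matroid so that every weak map is covered by the limit of an isotopy of the sphere?
\end{question}

\end{document}
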